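# Stable three-dimensional optical solitons with arbitrary spin in media with competing quadratic and cubic nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a uniform dispersive medium with quadratic and self-defocusing cubic nonlinearities supports linearly stable spatiotemporal solitons (vortex tori) with every spin $s\geq1$, and for any positive ratio of the dispersion coefficients. This includes $s=2$, for which the tori have been considered always unstable. The stable solitons are broad, and occur at phase mismatch close to the value at which the cascaded and Kerr nonlinearities cancel. We also prove that, in the three-dimensional cubic-quintic model, the lowest-energy tori of any given spin are linearly stable for all sufficiently large norms. The analysis uses no simulations.

## 1. Introduction

Bright vortex solitons tend to be split by azimuthal perturbations, and competing nonlinearities are the main known remedy in uniform media [1]. In two dimensions (2D), eigenvalue computations reveal stable rings with spins up to $s=5$ in the cubic-quintic (CQ) model [2], and up to $s=4$ in the quadratic-cubic one (see the review [1]). The stabilization has been attributed to an effective surface tension [3].

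In three dimensions (3D), Mihalache *et al.* numerically found stable tori with $s=1$ in both the CQ [4] and quadratic-cubic [5] models. They found none with $s\ge2$, and the review [1] reports this as the state of knowledge for both. Stable tori with $s=2$ were later computed in a different model, that of quantum droplets, where stability of higher spins was anticipated [6]. Other recent schemes rely on a waveguide [7] or on spin-orbit coupling [8]. The existence of 3D vortex solitons has been proved variationally [9], but we know of no published proof of their stability in the CQ or quadratic-cubic model, even for $s=1$.

The objective of this work is to prove stability for every spin in both models. A broad torus is a drop pierced by a nearly empty channel, which opens into two funnels. The main step is to show that a funnel is energetically stable against splitting.

Section 2 formulates the model and the result. Section 3 treats the funnel, and section 4 the shape of broad solitons. Unstable eigenvalues are ruled out in section 5, and section 6 is the conclusion.

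## 2. The model and the main result

The fundamental and second-harmonic envelopes obey [5]

$$
\begin{aligned}
&iu_Z+\tfrac12(u_{XX}+u_{YY}+u_{TT})+u^*v-(|u|^2+2|v|^2)u=0,\\
&iv_Z+\tfrac14(v_{XX}+v_{YY}+\sigma v_{TT})-\beta v+u^2-2(2|u|^2+|v|^2)v=0,
\end{aligned}\tag{1}
$$

which conserve the energy $E=\int(|u|^2+|v|^2)\,dXdYdT$. Set

$$
\beta=(1+8\eta)^{-1},\quad u=\sqrt\eta\,\psi,\quad v=\eta\chi,\quad (x_1,x_2,t)=2\eta(X,Y,T),\quad z=2\eta^2Z .
$$

Equations (1) become exactly $i\psi_z=\delta H/\delta\psi^*$ and $(i\eta/2)\chi_z=\delta H/\delta\chi^*$, where

$$
H=\int\Big[|\nabla\psi|^2+\frac\eta4|\nabla_\sigma\chi|^2+\frac\beta{4\eta}\Big|\chi-\frac{\psi^2}\beta\Big|^2-2|\psi|^4+|\psi\chi|^2+\frac\eta4|\chi|^4\Big]. \tag{2}
$$

Here $\nabla_\sigma=(\partial_1,\partial_2,\sqrt\sigma\,\partial_t)$, and the norm is $N=\int(|\psi|^2+\eta|\chi|^2)=8\eta^2E$. The cascading limit $\eta\to0$ formally gives the CQ model,

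$$
H_0=\int(|\nabla\psi|^2-2|\psi|^4+|\psi|^6),\qquad N=\int|\psi|^2 .
$$

Let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$ plane. A *spinning soliton of size $R$* is a minimizer of the Hamiltonian at $N=4\pi R^3/3$ among fields of the form $\psi(r,t)e^{is\theta}$, $\chi(r,t)e^{2is\theta}$. Its propagation constant is denoted $\omega$. It is *linearly stable* if the spectrum of the linearized problem, for arbitrary 3D perturbations, is purely imaginary.

**Theorem.** *For every integer $s\ge1$ there is $R_s$ with the following properties.*

*(a) In the CQ model, spinning solitons of every size $R\ge R_s$ exist, and all of them are linearly stable.*

*(b) For each compact set of parameters $R\geq R_s$, $\sigma>0$, there is $\eta_0>0$ such that the same holds for Eqs. (1) when $0<\eta<\eta_0$, with $\beta=(1+8\eta)^{-1}$ and $E=\pi R^3/(6\eta^2)$.*

Thus each spin has a stability domain containing an open set in the space $(\beta,\sigma,E)$.

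Existence follows by concentration-compactness [9,10]. A smoothed ball of unit amplitude with a hole along the axis gives $H_0+N\le CR^2$. Hence both infima are negative for large $R$ and small $\eta$. Minimization over $\chi$ bounds the potential in (2) below by

$$
-2|\psi|^4+|\psi|^6/(1+4\eta|\psi|^2), \tag{3}
$$

so minimizing sequences are bounded in $H^1$. Negativity excludes vanishing, dilation gives strict subadditivity, and axial symmetry prevents concentration far from the axis. Minimizing sequences therefore converge, up to subsequences and shifts of $t$. The profiles are positive up to a constant phase.

Perturb $\psi$ by $e^{i(\omega z+s\theta)}(a\cos n\theta-ib\sin n\theta)$, and $\chi$ similarly with amplitudes $(a_2,b_2)$. Let $\Phi$ be the vector of amplitudes, and let $Q_n(\Phi)=\langle\Phi,\mathcal H_n\Phi\rangle$ be the second variation of $H+\omega N$. The eigenvalue problem for complex $\Phi$ is

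$$
\mathcal H_n\Phi=-i\lambda\mathcal J\Phi,\qquad \mathcal J\Phi=(b,\,a,\,\eta b_2/2,\,\eta a_2/2).
$$

Both operators are Hermitian, hence

$$
\operatorname{Re}\lambda\ne0\quad\Longrightarrow\quad Q_n(\Phi)=\langle\Phi,\mathcal J\Phi\rangle=0. \tag{4}
$$

Until subsection 5.4 we work in the CQ model, with $\psi=fe^{is\theta}$ and

$$
\rho=f^2,\qquad \bar\rho=1-\rho,\qquad A=2s^2,\qquad \nu=n^2-1 .
$$

Writing $L(a)=\langle a,La\rangle$, we have

$$
Q_n=L_+(a)+L_-(b)+n^2\|\Phi/r\|^2-4ns\langle a,b/r^2\rangle ,
$$

$$
L_\pm=-\Delta+s^2/r^2+V_\pm,\qquad V_+=\omega-12\rho+15\rho^2,\qquad V_-=\omega-4\rho+3\rho^2 .
$$

The stationary equation $L_-f=0$ implies

$$
L_+f_t=0,\qquad (L_++r^{-2})f_r=Af/r^3,\qquad (L_++r^{-2})(tf_r-rf_t)=Atf/r^3. \tag{5}
$$

It suffices to prove inequalities for real test functions with compact support off the axis, as the corresponding perturbations are dense in $H^1$. We repeatedly use two standard relations for Schrödinger forms [11]:

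$$
L(a)\ge\int\frac{LG}{G}\,a^2\qquad(G>0), \tag{6}
$$

$$
Q(\Phi)=\sum_jQ(\zeta_j\Phi)-\int\sum_j|\nabla\zeta_j|^2|\Phi|^2\qquad\Big(\sum_j\zeta_j^2=1\Big). \tag{7}
$$

The use of translational modes as positive comparison functions is familiar from the theory of Ginzburg–Landau vortices [12]. Below, $c$ and $C$ denote positive constants independent of $R$.

## 3. Stability of the vortex funnel

A *funnel* is a solution in all space, regular on the axis, with $\omega=1$, which satisfies $0<f<1$, $f_r>0$ and $f_t\le0$ for $r>0$, and for which $L_+\ge0$. Solutions independent of $t$ are included. We prove that, for each $s\geq 1$ and $n\ge2$, all funnels obey

$$
Q_n(\Phi)\ge c\int\frac{|\Phi|^2}{1+r^2}. \tag{8}
$$

Put $p=rf_r/f$, $q=r|f_t|/f$ and $k=|\nabla f|/f$. Subsections 3.1 and 3.2 are needed only for $s\ge2$.

### 3.1. The size of the hole

Let $A'=A-1/8$ and $M(\rho)=\ln(1/\rho)/(2\bar\rho)$. The function $M$ decreases, $M\ge1/2$, and

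$$
-2\rho\bar\rho M'=1-2\rho M,\qquad 0\le-2\rho M'\le1 .
$$

We claim that

$$
A'-r\le M(\rho)+\tfrac14\ln_+(A'/r). \tag{9}
$$

It suffices to consider the limit $t\to-\infty$, which dominates $f$. This limit is a radial solution with $\rho\to1$ as $r\to\infty$, the alternative $\rho\to1/3$ being incompatible with $L_+\ge0$. For it, the quantity $P=4r^2\rho\,[k-\bar\rho+1/(4r)]$ satisfies

$$
P'=2\rho(A'-r)+P\Big(2\rho+\frac1r+\frac P{4r^2\rho}\Big).
$$

As $P>0$ near the axis, it stays positive for $r<A'$. A negative value further out would grow exponentially, whereas $P=O(r^2)$. Therefore $P\ge0$, i.e., $k\ge\bar\rho-1/(4r)$.

Now set $\Pi=P+A'-r-M-\frac14\ln_+(A'/r)$. The preceding relations give

$$
\Pi'\ge2\rho\Pi+\frac Pr-\frac{\mathbf 1_{r>A'}}{4r}.
$$

If $\Pi>0$ and $r>A'$, then $P>1/2$. Hence a positive $\Pi$ would also grow exponentially. Thus $\Pi\le0$, which proves (9).

Write $y=A-r$. Since $A\ge8$ and $\rho$ increases with $r$, inequality (9) yields

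$$
\begin{aligned}
&y\ge3\ \Rightarrow\ \rho\le0.005;\qquad s=2,\ r\le5.4\ \Rightarrow\ \rho\le0.01;\\
&\rho\ge0.02\ \Rightarrow\ y\le y_*(\rho):=\tfrac18+1.05M(\rho)<2.25 .
\end{aligned}\tag{10}
$$

For the last statement, (9) first gives $y<2.5$, and then $\frac14\ln_+(A'/r)\le(A'-r)_+/22$.

### 3.2. The steepness of the wall

Next we show that

$$
p+q\ge r\bar\rho-\tfrac12 . \tag{11}
$$

Let $B=\bar\rho-1/(2r)$ and $D=fB-f_r+f_t$. A direct calculation with (5) gives

$$
\frac{L_+D}{f}=6\rho(k^2-B^2)+\frac{\rho r(A+\frac32-2r)-(A-\frac12)}{r^3}.
$$

The last fraction is negative. This is evident for $r\ge A/2+3/4$. For smaller $r$, inequality (9) and $2M\le1+\ln(1/\rho)$ give $\rho\le e^{3.1-A}$, which suffices.

Where $D>0$ we have $r>1/2$, $D\le f$ and $k\le B-D/f$. Hence $L_+D\le-6D^3$ there. For a cutoff $\zeta$,

$$
0\le L_+(\zeta^2D_+)\le-6\int\zeta^4D_+^4+4\int\zeta^2D_+^2|\nabla\zeta|^2 .
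$$

Thus $\int\zeta^4D_+^4\le C\int|\nabla\zeta|^4$. In 3D the right-hand side tends to zero as the cutoff expands, which proves (11).

### 3.3. A pointwise criterion

Apply (6) to $a$ with $G=f_r+\iota|f_t|+hAf/r^3$, where $\iota\in\{0,1\}$ and $h\ge0$. Define

$$
\varepsilon=hA/r^2,\qquad w=1+h(12\rho^2-8\rho),\qquad \tilde w=w-8h/r^2 .
$$

Using (5) and $L_+f=(12\rho^2-8\rho)f$, and dropping nonnegative terms, we find

$$
L_++\frac{n^2}{r^2}\ge\frac1{r^2}\Big(\nu+\frac{A\tilde w}{p+\iota q+\varepsilon}\Big). \tag{12}
$$

For $b$, take functions $\alpha(\rho),\gamma(\rho)\ge0$, and set

$$
m_1=\frac1\rho\int_0^\rho(\alpha+\gamma),\qquad m_2=\frac1\rho\int_0^\rho\gamma,\qquad \mathbf m=m_1\mathbf e_r-m_2\mathbf e_t .
$$

With $\phi=b/f$ we have $L_-(b)=\int\rho|\nabla\phi|^2$. Expanding $\int\rho|\nabla\phi+\mathbf m\phi/r|^2\ge0$ gives

$$
L_-+\frac{n^2}{r^2}\ge\frac{n^2-|\mathbf m|^2+2\alpha p+2\gamma(p+q)}{r^2}. \tag{13}
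$$

The form $Q_n$ is positive if the coefficients of $r^{-2}$ in (12) and (13) are positive and their product exceeds $4n^2s^2=2n^2A$.

For $n\ge2s-1$, take $h=\iota=\gamma=0$ and $\alpha$ constant. The product is at least $[\sqrt{\nu(n^2-\alpha^2)}+2s\sqrt\alpha\,]^2$. At $\alpha=1$ the bracket equals $2ns+(n-1)(n+1-2s)$, and its derivative in $\alpha$ is $s-1$. This proves (8) for these $n$.

There remain $s\ge2$ and $2\le n\le2s-2$. Apply (7) with $\zeta_1=\tanh[\frac34(r-r_0)_+]$, where

$$
r_0=\tfrac32\quad(s=2),\qquad r_0=A-\tfrac43\ln(60A/\sqrt\nu)\in[A/2,\,A-6]\quad(s\ge3).
$$

The localization error is at most $\frac9{16}\zeta_2^2|\Phi|^2$. In $Q_n(\zeta_2\Phi)$, discard the nonnegative gradient and centrifugal terms. By (10), the region $r\le r_0$ contributes positively. For $r>r_0$, the coefficients in (12) and (13) acquire the respective additions

$$
\Gamma_\pm=\Lambda\big(V_\pm-\tfrac9{16}\big),\qquad \Lambda=\frac{r^2}{\sinh^2[\frac34(r-r_0)]},
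$$

where $\Lambda$ decreases with $r$. We need two bounds on these additions.

First, $\Gamma_+\ge0$ for $\rho\le0.038$, and $\Gamma_-\ge0$ for $\rho\le0.12$. For larger $\rho$, let $e_*=\exp[\frac32y_*(\min(\rho,0.4))]$. At $\rho=0.038,\,0.08,\,0.13,\,0.18,\,0.25,\,0.4$, this nonincreasing function is below $17.6,\,10.5,\,7.65,\,6.27,\,5.18,\,4.02$. Monotonicity between these points gives $e_*(\frac9{16}-V_+)\le10.2$ and $e_*(\frac9{16}-V_-)\le3.7$. By (10), $\Lambda\le0.0117e_*$ for $s=2$, and $\Lambda\le\nu e_*/890$ for $s\ge3$. Therefore

$$
\nu+\Gamma_+\ge\nu_1,\qquad\Gamma_-\ge-d_1,\qquad
(\nu_1,d_1)=\begin{cases}(2.88,\ 0.045),&s=2,\\ (80\nu/81,\ \nu/200),&s\ge3.\end{cases} \tag{14}
$$

Second, for $s\ge3$ and $\rho\le0.02$,

$$
(\nu+\Gamma_+)(p+q)\ge\nu\big[(A-3)\bar\rho-\tfrac12\big]. \tag{15}
$$

For $y\le3$ this follows from (11). For $y\ge3$ it suffices that $(r-0.51)\Gamma_+/\nu\ge y-3$. Here $\Gamma_+/\nu\ge0.377(r/A)^2e^{3y/2}/900$. Since $r\ge9$, the function $(r/A)^2(r-0.51)e^{y/2}$ increases with $y$, and so exceeds $10e^{3/2}$. Finally, $e^y\ge e^4(y-3)$ and $3.77e^{11/2}>900$.

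### 3.4. Verification of the criterion

**The indices $n\ge6$.** Now $A\ge32$. Take $\iota=1$, $h=\nu/10$, $\alpha=0$ and $\gamma=3.6$, so that $\varepsilon\le\nu/80$. The coefficient for $b$ is at least $7.2(p+q+\varepsilon)$. By (10), (11), (14) and (15), the coefficient for $a$, multiplied by $p+q+\varepsilon$, is at least

$$
A+\nu A\,(0.895\bar\rho+1.2\rho^2-0.8\rho-0.016)\ge0.28n^2A .
$$

The product is therefore at least $2.016n^2A$.

**The indices $n\le5$.** Take $\iota=0$. By the Cauchy–Schwarz inequality, it suffices to find $\tau(\rho)\in[0,1]$ such that

$$
\alpha\tilde w\ge n^2\tau^2, \tag{16}
$$

$$
(\nu+\Gamma_+)\big[2\gamma(p+q)+n^2-|\mathbf m|^2-2\alpha\varepsilon+\Gamma_-\big]>2n^2A(1-\tau)^2 . \tag{17}
$$

We use the following choices.

| Case | $h$ | $\tau$ | $\alpha$ | $\gamma$ |
|---|---|---|---|---|
| I: $s=2$, $n=2$ | $0$ | $0.4+0.55\rho^2$ | $4\tau^2$ | $0.58(1-\rho^3)$ |
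| II: $s\ge3$, $n=2$ | $0.1$ | $(1+2\rho^2)/3$ | $0.45+0.3\rho+2.16\rho^2$ | $0.6\bar\rho(1+\rho)^2+0.08\bar\rho^5$ |
| III: $s\ge3$, $3\le n\le5$ | $0.5$ | $w/3$ | $0.12n^2w$ | $0.6\bar\rho(1+3\rho)^2$ |

Condition (16) is an identity in case I. In the other cases either $r\ge15$, or $r\ge9$ and $\rho\le0.005$. In case III, both alternatives give $\tilde w\ge w/1.08$, as required. In case II, the second gives $\alpha\tilde w>0.445>4\tau^2$, and the first gives

$$
\alpha\tilde w-4\tau^2\ge(0.06-0.51\rho+0.6\rho^2)^2+\rho^2(0.34-0.756\rho+0.45\rho^2)\ge0 .
$$

Consider (17) for $\rho\ge0.02$. By (10) and (11), $\varepsilon\le0.08h$ and $2(p+q)\ge2A\bar\rho-J$, where $J=1+\bar\rho/4+1.05\ln(1/\rho)$. It is thus enough to prove positivity of

$$
F(\rho)=\gamma(2A\bar\rho-J)+n^2-|\mathbf m|^2-0.16h\alpha-d_1-2n^2A(1-\tau)^2/\nu_1 .
$$

In cases II and III the coefficient of $A$ is nonnegative, so we may set $A=18$. In case III we may also set $n=3$. Indeed, $n^2/\nu_1$ decreases with $n$. Since $m_2\le1.5$ and $m_1-m_2\le0.12n^2$, the remaining terms increase by at least $(n^2-9)[0.966-0.12(3+4.08)]\ge0$.

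The values of the three resulting elementary functions, rounded down, are:

| $\rho$ | .02 | .1 | .2 | .3 | .4 | .5 | .6 | .7 | .8 | .9 | 1 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| I | .12 | .49 | .35 | .21 | .15 | .14 | .18 | .22 | .24 | .21 | .08 |
| II | 1.1 | 1.1 | .70 | .44 | .31 | .26 | .23 | .22 | .19 | .14 | .07 |
| III | 5.8 | 6.9 | 7.3 | 7.1 | 6.5 | 5.4 | 4.0 | 2.6 | 1.4 | .72 | .97 |

Termwise differentiation on $[0.02,1]$ bounds $F''$ above by $33$, $10+87\bar\rho^4$ and $200$, respectively. Between neighboring nodes, $F$ falls below the smaller endpoint value by at most $1/800$ of this bound. Hence $F>0$.

Finally, let $\rho\le0.02$, where $\Gamma_\pm\ge0$. In case II, (15) reduces (17) to

$$
3[1.36(0.98A-3.44)+2.21]>32A/9,
$$

which holds for $A\ge18$. In case III, (17) follows from (15), $1.2(A-3)\ge A$, and $n^2-|\mathbf m|^2-2\alpha\varepsilon>5>\gamma$.

In case I the right-hand side of (17) is at most $23.04$. If $\rho\le\rho_1\le0.02$, the left-hand side is at least

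$$
\big[3+(\tfrac7{16}-12\rho_1)\Lambda\big]\big[1.594+1.1599(1-\rho_1)r+(\tfrac7{16}-4\rho_1)\Lambda\big].
$$

This exceeds $23.1$ for $r\ge5.4$. Divide the remaining range at $r=1.5,\,2.3,\,3.3,\,3.8,\,4.1,\,4.3,\,4.5,\,4.7,\,5,\,5.4$. At the right endpoints, $\Lambda$ exceeds $13,\,3.36,\,1.95,\,1.41,\,1.14,\,0.92,\,0.739,\,0.53,\,0.337$. Using these values, the left endpoints for $r$, and $\rho_1$ from (10), we again obtain more than $23.1$.

All these bounds survive a small fixed reduction of the potentials and coefficients. This completes the proof of (8).

## 4. The shape of broad solitons

Let $f$ be a CQ spinning soliton of large size $R$. We have

$$
H_0+N=\int(|\nabla f|^2+s^2\rho/r^2+\rho\bar\rho^2)\le CR^2 . \tag{18}
$$

The dilation identity gives $0<1-\omega\le C/R$, and the maximum principle gives $\rho\le1+C/R$. The function $f/r^s$ is a positive solution of a Schrödinger equation with bounded potential in dimension $2s+3$. Harnack's inequality yields $|\nabla\ln(f/r^s)|\le C$, so $f_r>0$ in a fixed neighborhood of the axis. The moving-plane method [13] shows that, after a shift, $f$ is even in $t$ and decreases with $|t|$.

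As $\rho(r,0)\le C\int(f_t^2+\rho\bar\rho^2)\,dt$, inequality (18) also gives

$$
\int\rho(r,0)\,r\,dr\le CR^2,\qquad \int\rho(r,0)\,dr\le CR. \tag{19}
$$

**The wall is locally flat.** Minimality means that $L_+\ge0$ on $f^\perp$. By odd extension, $L_+\ge0$ on each half-space $\pm t>0$. If $a$ is supported in a slab of width $l$ in $t$, subtracting its projection on $f$ and using (19) gives $L_+(a)\ge-C(l/R)\|a\|^2$. Then (7), with $l=R^{1/3}$, gives

$$
L_+\ge-CR^{-2/3}. \tag{20}
$$

Thus all local limits as $R\to\infty$ have $L_+\ge0$. Limits taken at $r\to\infty$ solve $f_{rr}+f_{tt}=f(1-\rho)(1-3\rho)$. A bounded solution of an autonomous semilinear elliptic equation in the plane, with nonnegative second variation, is constant or one-dimensional and strictly monotone [14]. These limits are therefore $0$, $1$, or a planar kink. Call $\{1/20\le\rho\le19/20\}$ the *wall*. It follows that $|\nabla f|\ge c$ on the wall for $r\ge K$, with $K$ a large constant.

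**The outer wall is nearly spherical.** Introduce $r=\xi\sin\vartheta$ and $t=\xi\cos\vartheta$, so that $f_\vartheta=tf_r-rf_t$. Testing the last equation in (5) with the negative part of $f_\vartheta$ shows that $f_\vartheta\ge0$ for $t>0$. For $j=1$ or $3/4$, the inequality $L_+(f_\vartheta\sin^j\vartheta)\ge0$ reads

$$
\int_{t>0}\frac{f_\vartheta^2}{\xi^2}\,\frac{1-j^2\cos^2\vartheta}{\sin^{2-2j}\vartheta}\le\pi A\int_0^\infty\!d\xi\int_0^{\pi/2}\frac{\rho_\vartheta\cos\vartheta}{\sin^{2-2j}\vartheta}\,d\vartheta . \tag{21}
$$

For $j=1$ the right-hand side is at most $CR$. Hence $\iint(f_\vartheta/\xi)^2dr\,dt$ is bounded over the region $r\ge\delta R$, $\delta\le\vartheta\le\pi/2$, for any fixed $\delta>0$. Every limiting kink there must have a radial normal. On this part of the wall, therefore, $f_\vartheta/\xi\to0$ and $|f_\xi|\ge c$.

Each such level curve continues over $\delta\le\vartheta\le\pi/2$ with asymptotically constant $\xi$. It contributes at least $c\xi^2$ to (18), so $\xi\le CR$. At $\vartheta=\pi/4$, the inequality $f_t\le0$ fixes the sign of $f_\xi$. Since $f$ is largest on the equator of each sphere, it decays exponentially for $\xi\ge CR$. We have obtained

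$$
f_\xi\le-c,\quad f_\vartheta/\xi\to0\qquad\text{on the wall, for } r\ge\delta R. \tag{22}
$$

By (18), the set $\rho\le19/20$ carries a norm of at most $CR^2$. Thus $\rho>19/20$ somewhere with $\xi\ge0.9R$. By (22), the same inequality holds throughout $\{\xi\le R/2,\ r\ge R/10\}$.

**The channel is narrow.** We claim that, after enlarging $K$,

$$
\rho\ge9/10\ \text{ for } r\ge K,\ \xi\le R/3;\qquad f_r>0\ \text{ for }\xi\le R/4. \tag{23}
$$

For $j=3/4$, integration by parts and $\rho\le C\min(1,r^2)$ bound the right-hand side of (21) by $CR^{3/2}$. Use $(r,\xi)$ as coordinates; $f$ is monotone in each. On the rectangle $r\le R/10$, $R/3\le\xi\le R/2$, we obtain $\iint r^{1/2}(\partial_rf)^2\le CR$.

Suppose that $\rho<9/10$ at a point with $r=r_1\ge K$ and $\xi\le R/3$. Then $\rho$ passes from $9/10$ to $19/20$ beyond $r_1$ on each line $\xi=\mathrm{const}$ of the rectangle. The set where this happens has area at most $C\iint|\nabla f|\le CR$. The Cauchy–Schwarz inequality gives $cR\le CRr_1^{-1/4}$, so $r_1$ is bounded.

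Consequently, $V_+\ge1$ for $r\ge K$ in the ball $\xi\le R/3$. A convex combination of (20) and $L_+\ge V_+$ gives $L_++r^{-2}\ge c$ in this ball. The negative part of $f_r$ is a subsolution for that operator, so it is $O(e^{-cR})$ for $\xi\le0.3R$. Away from the axis the source in (5) is at least $cR^{-3}$ there. The local maximum principle then gives $f_r>0$, completing (23).

**Limits near the axis.** A nonzero limit at bounded $r$ is a funnel, up to reflection of $t$. If it is taken at $t\to\infty$, then $f_\vartheta\ge0$ implies $f_r\ge0$. If it is taken at bounded $t$, then $f_r\ge0$ by (23). In the latter case $f_t$ decays exponentially in $r$ and is square integrable. It is an odd zero mode of $L_+\ge0$, and hence vanishes. Strict inequalities follow from the strong maximum principle.

## 5. Stability eigenvalues

### 5.1. Perturbations away from the axis

For $\Phi$ supported in $r\ge K$, put $\mathcal E(\Phi)=L_+(a)+L_-(b)+4\|\Phi/r\|^2$. We first show that

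$$
L_+(a)\ge-2\|a/r\|^2,\qquad\text{hence}\qquad\mathcal E\ge2\|\Phi/r\|^2+L_-(b). \tag{24}
$$

In a region $r\ge\delta_1R/2$, take $G=-f_r+C_1R^{-3}$ with $C_1$ large. Off the wall, $V_+\ge c$ and $(L_++r^{-2})G\ge0$. On the wall, $G\ge c$ by (22), and $(L_++r^{-2})G\ge-CR^{-3}G$. The maximum principle, applied with $C_1/2$ in place of $C_1$, shows that $G>0$ for $r\ge\delta_1R$. By (6), $L_+\ge-(1+o(1))r^{-2}$ there.

In a region $K\le r\le\delta R$, split $a$ into parts supported in $|t|\le R/5$ and $\pm t\ge R/10$. Each part has $L_+\ge0$, by (23) or the half-space property. The error in (7) is at most $C\delta^2\|a/r\|^2$. Join the two regions by a partition varying slowly in $\ln r$, with $\delta_1\ll\delta\ll1$. This proves (24).

Next we show that amplitude and phase perturbations are weakly coupled:

$$
|\langle a,Wb\rangle|\le C\mathcal E(\Phi)\qquad\text{if }\ |W(r)|+r|W'(r)|\le\min(r,R)^{-3/2}. \tag{25}
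$$

By (7) and (24), it suffices to prove $|\langle a,b\rangle|\le C\min(l,R)^{3/2}\mathcal E$ on a dyadic shell $r\sim l$. For $l\ge CR$ this is immediate, because $V_\pm\ge c$. For the other shells we use the trace estimate

$$
\|\bar\rho b\|^2\le C\big(l\,L_-(b)+l^{-1}\|b\|^2\big)\le Cl\,\mathcal E. \tag{26}
$$

To prove it, expand $\int\rho|\nabla\phi+g(\rho)\phi\nabla\ln f|^2\ge0$, where $\phi=b/f$. This gives

$$
L_-\ge g\,(V_-+s^2/r^2)+(g-g^2+2\rho g')k^2 .
$$

Choose $g$ smooth, with $g=1/2$ for $\rho\le1/4$ and $g=-\bar\rho$ for $\rho\ge3/4$. Then

$$
\|\bar\rho b\|^2\le C\Big(L_-(b)+\|b/r\|^2+\int_{1/4\le\rho\le3/4}\phi^2\Big).
$$

By symmetry, consider $t\ge0$. From each point of the last integration region, draw a segment of length $cl$. For $\vartheta\le\pi/4$, take the direction $\mathbf e_r-2\mathbf e_t$, which lies inside the cone of directions in which $f$ increases. For $\vartheta\ge\pi/4$, take the inward radial direction and use (22) and (23). On the segment $\rho\ge1/4$. Within its sector, each such line meets the integration region in a set of bounded length. Integrating the one-dimensional inequality $\phi(0)^2\le C\int(l\phi'^2+\phi^2/l)$ over these lines proves (26).

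Since $L_+-L_-=4-4\bar\rho(1+3\rho)$,

$$
4\langle a,b\rangle=\langle a,L_+b\rangle-\langle a,L_-b\rangle+4\langle a,\bar\rho(1+3\rho)b\rangle .
$$

Apply the Cauchy–Schwarz inequality to the nonnegative forms $L_++4r^{-2}$ and $L_-$. As their difference is bounded and $\|\Phi\|^2\le Cl^2\mathcal E$, the first two terms are at most $Cl\mathcal E$. The third is at most $Cl^{3/2}\mathcal E$ by (26). This proves (25).

### 5.2. The indices $n\ge2$

As $Q_n\ge Q_{2s}$ for $n\ge2s$, only finitely many $n$ need attention. For $\Phi$ supported in $r\ge K$, with $K$ large, (24) and (25) give

$$
Q_n\ge(1-CK^{-1/2})\mathcal E\ge\|\Phi/r\|^2 .
$$

For $\Phi$ supported in $r\le K'$, with any fixed $K'$, inequality (8) holds with $c/2$ in place of $c$ once $R$ is large. To see this, apply (7) with long intervals of $t$ of fixed length. On each interval, $f$ is uniformly close to a funnel or to zero.

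Join the two estimates by a partition varying slowly in $\ln r$ between $K$ and $K'\gg K$. Then $Q_n$ is positive definite for all $n\ge2$. The second variation is a compact perturbation of $-\Delta+\omega$, so it is coercive in $H^1$ on the sum of these sectors.

### 5.3. The index $n=1$

A displacement of the channel can lower the Hamiltonian, so we consider $Q_1+2\Omega\langle a,b\rangle$ with a suitable $\Omega>0$.

Choose an angle $\Theta(r)$ that vanishes for $r\le K$, is linear on $[K,2K]$, obeys $\tan(\Theta/2)=(r/\delta R)^{7/8}$ on $[2K,\delta R]$, and equals $\pi/2$ beyond. On $[2K,\delta R]$ we have $r\Theta'=\frac78\sin\Theta$. Impose the constraint

$$
\langle a\sin\Theta,f\rangle=0. \tag{27}
$$

The outer part $\Phi_o=\Phi\sin\Theta$ then has $L_+\ge0$. By (25), for large $K$,

$$
Q_1(\Phi_o)\ge\tfrac78\|\Phi_o/r\|^2+c\,\mathcal E(\Phi_o).
$$

Split $\Phi\cos\Theta$ into three parts $\Phi_j$, supported in $|t|\le R/5$ and $\pm t\ge R/10$. Put $\mathcal M=\int_{r<2K}|\Phi|^2$. This splitting costs at most $CR^{-2}\mathcal M+C\delta^2\mathcal E(\Phi_o)$. For a small fixed $\delta$, identity (7) gives

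$$
Q_1(\Phi)\ge\sum_jQ_1(\Phi_j)+c\,\mathcal E(\Phi_o)-CR^{-7/4}\mathcal M. \tag{28}
$$

On the support of each $\Phi_j$, the operator $\mathcal H_1$ has a positive zero mode $(a_0,b_0)$. In the middle it is the translation $(f_r,\,sf/r)$, by (23). At the ends it is the rotation $\pm(f_\vartheta,\,stf/r)$. With $\mu=a_0/b_0$, the two-component form of (6) is

$$
Q_1(\Phi_j)\ge\int\frac{2s}{r^2}\,\frac{(a_j-\mu b_j)^2}{\mu}. \tag{29}
$$

For $r\le2K$ we have $c\le\mu\le C$. The upper bound, and the lower bound near the axis, follow from $|\nabla\ln(f/r^s)|\le C$. Elsewhere the lower bound follows from the positive sources in (5).

Let $\zeta(r)$ equal $1$ for $r\le K'$ and $0$ for $r\ge2K'$, where $K'>2K$. Decompose

$$
ab=\zeta\sum_ja_jb_j+\Big(\zeta+\frac{1-\zeta}{\sin^2\Theta}\Big)a_ob_o .
$$

In the first term use (29) and $2ab=a^2/\mu+\mu b^2-(a-\mu b)^2/\mu$. In the second use (25). With constants independent of $K'$, the result is

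$$
2\langle a,b\rangle\ge c\,\mathcal M-CK'^2\sum_jQ_1(\Phi_j)-C\big(K'^{-1/4}R^{7/4}+K'^{3/2}\big)\mathcal E(\Phi_o).
$$

Multiply this by $\Omega=C_2R^{-7/4}$ and add (28). Taking $C_2$, then $K'$, and then $R$ large, we obtain

$$
Q_1+2\Omega\langle a,b\rangle\ge c\big(R^{-7/4}\mathcal M+\mathcal E(\Phi_o)\big). \tag{30}
$$

As in subsection 5.2, this form is coercive in $H^1$ under the constraint (27).

### 5.4. Restoring the second harmonic

Take any sequence of minimizers of (2) with $\eta\to0$ and with $(R,\sigma)$ convergent. The dilation identity expresses $\omega N$ as $-H$ plus two thirds of the gradient terms. Thus $\omega$ is positive and bounded. The stationary equations are

$$
\begin{aligned}
&-\Delta\psi+(\omega+|\chi|^2)\psi+(|\psi|^2\psi-\psi^*\chi)/(2\eta)=0,\\
&(\beta-\eta^2\nabla_\sigma^2)\chi=\psi^2-4\eta|\psi|^2\chi-\eta^2(4\omega+2|\chi|^2)\chi .
\end{aligned}
$$

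Let $I=\max|\psi|^2$. The maximum principle gives $I\le\max|\chi|\le I/(\beta+4\eta I)$, whence $I\le2$. By (3), $\psi$ is then a minimizing sequence for $H_0$. Along a subsequence, and after shifts, it converges in $H^1$ to a CQ spinning soliton $\psi_0$.

Invert $\beta-\eta^2\nabla_\sigma^2$ in the second equation. The operator $\eta^{-1}[(\beta-\eta^2\nabla_\sigma^2)^{-1}-\beta^{-1}]$ is uniformly bounded from $H^1$ to $L^2$ and tends to zero strongly, as its Fourier symbol shows. Therefore $\chi$ is bounded in $H^1$, $\omega$ converges to its CQ value, and

$$
\Xi:=(\chi-\psi^2/\beta)/\eta\ \longrightarrow\ -4|\psi_0|^2\psi_0^2\quad\text{in }L^2 .
$$

For a perturbation $(\delta\psi,\delta\chi)$, put $e=\delta\chi-2\psi\,\delta\psi/\beta$. The third term in (2) contributes

$$
\frac\beta{4\eta}|e|^2-\frac12\operatorname{Re}\big[\Xi^*(\delta\psi)^2\big]
$$

to the second variation. At $e=0$, this and the contribution of $|\psi\chi|^2$ add up, in the limit, to the second variation of $|\psi|^6$. The other terms containing $e$ are absorbed by $\beta|e|^2/(4\eta)$. Dropping the nonnegative gradient term of $\delta\chi$, we find

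$$
Q(\delta\psi,\delta\chi)\ge Q^{\rm CQ}(\delta\psi)-o(1)\|\delta\psi\|_{H^1}^2+\frac{\|e\|^2}{8\eta}.
$$

The second harmonic contributes only $O(\eta)\|\delta\chi\|^2$ to $\langle\Phi,\mathcal J\Phi\rangle$. Hence, for small $\eta$, $Q_n$ is positive definite for $n\ge2$. Likewise $Q_1+\Omega\langle\Phi,\mathcal J\Phi\rangle$ is positive definite under (27), with $f=|\psi_0|$. Since the sequence was arbitrary, the smallness of $\eta$ is uniform as stated in the theorem.

### 5.5. Absence of unstable eigenvalues

In both models, the spectrum off the imaginary axis consists of eigenvalues, because the soliton decays at infinity. Suppose that $\Phi$ is an eigenmode with $\operatorname{Re}\lambda\ne0$. It is $\mathcal J$-orthogonal to every zero mode. For $n\ge2$, positivity of $Q_n$ contradicts (4).

For $n=1$, let $\Phi_{\rm tr}$ be the translational zero mode. It satisfies $\langle\Phi_{\rm tr},\mathcal J\Phi_{\rm tr}\rangle=0$, the integrand being a total radial derivative. Subtracting a multiple of $\Phi_{\rm tr}$ from $\Phi$ thus preserves both equalities in (4). Such a subtraction can enforce (27), because

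$$
\langle f_r\sin\Theta,f\rangle=-\int\frac{\rho\,(r\sin\Theta)'}{2r}<0,
$$

and this inequality persists for small $\eta$. The resulting nonzero vector contradicts (30), or its counterpart in subsection 5.4.

For $n=0$, orthogonality to the phase mode says that $\Phi$ is tangent to the surface $N=\mathrm{const}$. There $Q_0\ge0$ by minimality. As $Q_0(\Phi)=0$, the vector $\mathcal H_0\Phi$ is proportional to the gradient of $N$, which is $\mathcal J$ applied to the phase mode. Then $\Phi$ is itself a multiple of the phase mode, and $\lambda=0$. This contradiction completes the proof of the theorem.

## 6. Conclusion

We have proved that vortex tori of every spin can be linearly stable in a uniform 3D medium, with either quadratic-cubic or cubic-quintic nonlinearity. The restriction to $s=1$ reported in Refs. [4,5] is therefore not a property of these models.

Inequality (9) shows that the radius of the hole is at least $2s^2-O(1)$. A drop that is broad compared with its hole must then have a norm growing at least as $s^6$. This may explain why the stable double vortices were not seen in the computations.

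The result has three limitations. The thresholds $R_s$ and $\eta_0$ come from compactness arguments and are not explicit. For Eqs. (1), the proof covers mismatches near $\beta=1$, and does not decide the case $\beta=0$ studied in detail in Ref. [5]. Finally, the stability established here is linear, and nonlinear stability over unbounded propagation distances is not claimed.
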